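\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A Short Proof of the Central Limit Theorems for\\ Supercritical Branching Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the spatial central limit theorems of Ren, Song and Zhang for supercritical branching Markov processes, under their original assumptions. The small, critical and large branching rate cases follow from one computation: we integrate the equation for the characteristic function against the principal eigenfunction, and condition once, at a time of order $\log t$. Only second moments are used, and no other central limit theorem is invoked.
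\end{abstract}

\section{Introduction}

Central limit theorems for supercritical multitype branching processes go back to Kesten and Stigum \cite{KS} and Athreya \cite{Ath}. For later developments see \cite{AK, AH, J}. Adamczak and Mi{\l}o\'s \cite{AM} treated binary branching OU processes. Ren, Song and Zhang \cite{RSZ} then proved spatial central limit theorems for a large class of symmetric motions, with spatially dependent branching and only a second moment condition. For extensions to nonsymmetric motions and to non-local branching, see \cite{RSZ2, CZ, DH, Y}.

The proof in \cite{RSZ} runs a separate Lindeberg--Feller argument in each of three regimes. Two of these need an iterated limit, and the critical one also needs a long uniform integrability lemma. Other methods have appeared since. Cloez and Zalduendo \cite{CZ} use Stein's method, under a fourth moment assumption. Marks and Mi{\l}o\'s \cite{MM} and Ren, Song, Sun and Zhao \cite{RSSZ}, who study OU motions with heavy-tailed branching, write the fluctuation as a sum of martingale increments over unit time intervals. They approximate the characteristic function of each increment, prove that the increments are asymptotically independent, and sum them according to the regime. It is noted in \cite{MM} that this method also shortens the finite variance proofs.

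In this paper we prove all five main theorems of \cite{RSZ} without decomposing into increments and without checking a Lindeberg condition. Let $Y_t$ be the centered functional, let $\eps$ be a multiple of its normalization at time $t$, and put $v_s(x)=\P_{\delta_x}(1-e^{i\eps Y_s})$. If the population grows at rate $\kappa$, then $v_s$ stays small until time $t-r$, where $e^{\kappa r}=t$. Integrating the equation for $v$ against the principal eigenfunction $\phi_1$ gives a scalar identity, from which the limit of $t\langle v_{t-r},\phi_1\rangle$ can be read off. The law of large numbers at time $r$ then gives the theorem. Only upper bounds on second moments are needed, not their asymptotics.

The ingredients have a history. The integral equation is classical \cite{INW}, and its complex form is used in \cite{MM, RSSZ}, which are the works closest to this one. Testing it against the principal eigenfunction is a standard device for critical branching processes, see \cite{AH}. Conditioning at an intermediate time and splitting the martingale limits over subtrees are both used in \cite{RSZ}, and a unified statement of the regimes appears in \cite{RSZ2}. Our additive families are a form of counting by a random characteristic, compare \cite{IKM}. What we have not found in earlier work is the way these are combined in the proof of Proposition \ref{prop:clt}. Apart from the basic facts recalled in the next two subsections, everything is proved below.

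\subsection{Spatial process}

The setting is that of \cite{RSZ}, where many examples can be found. Let $\mu$ be a $\sigma$-finite Borel measure with full support on a locally compact separable metric space $E$. Let $\xi=\{\xi_t,\Pi_x\}$ be a $\mu$-symmetric Hunt process on $E$. It may be killed, and test functions vanish at the cemetery point. We assume that $\xi$ has continuous, strictly positive, symmetric transition densities $p_t(x,y)$ with respect to $\mu$, and that
\begin{description}
\item[(a)] $\int_E p_t(x,x)\,\mu(dx)<\infty$ for all $t>0$;
\item[(b)] $\int_E p_{t_0}(x,x)^2\,\mu(dx)<\infty$ for some $t_0>0$.
\end{description}
Write $L^p=L^p(E,\mu)$, and let $\cH$ be the space of real Borel functions $f$ with $\|f\|:=\|f\|_2+\|f\|_4<\infty$. By (a) and (b),
\[
b(x):=p_{t_0}(x,x)^{1/2}=\|p_{t_0/2}(x,\cdot)\|_2
\]
belongs to $\cH$. We write $\langle f,h\rangle=\int fh\,d\mu$ for two functions, and $\langle f,\nu\rangle=\int f\,d\nu$ for a function and a measure.

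\subsection{Branching Markov process}

Particles move independently as $\xi$ and are removed when killed. A particle at $x$ branches at rate $\beta(x)$, where $\beta\ge0$ is bounded and measurable. It is then replaced by $n$ particles at $x$ with probability $p_n(x)$. We assume $\sup_x\sum_n n^2p_n(x)<\infty$ and put
\[
\varphi(x,z)=\sum_{n\ge0}p_n(x)z^n,\qquad
\alpha(x)=\beta(x)(\varphi'(x,1)-1),\qquad A(x)=\beta(x)\varphi''(x,1),
\]
with derivatives taken in $z$. Fix $K$ such that $|\alpha|+A\le K$.

Let $\cL_t$ be the set of particles alive at time $t$, let $z_u(t)$ be the position of $u\in\cL_t$, and let $X_t=\sum_{u\in\cL_t}\delta_{z_u(t)}$. Let $\cF_t$ be the history of the system up to time $t$. Throughout, the initial configuration $\nu$ is an arbitrary nonempty finite sum of unit point masses. We use $\P_\nu$ for both probability and expectation, and abbreviate $\P_{\delta_x}$ to $\P_x$. The mean semigroup is
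\[
T_tf(x):=\P_x\langle f,X_t\rangle=\Pi_x\Big[e^{\int_0^t\alpha(\xi_s)ds}f(\xi_t)\Big].
\]
It is symmetric, and its kernel lies between $e^{-Kt}p_t$ and $e^{Kt}p_t$. Hence, for $t>0$ and $p\ge1$,
\begin{equation}\label{basic}
\|T_tf\|_p\le e^{Kt}\|f\|_p,\qquad (T_tf)^2\le e^{Kt}T_t(f^2),\qquad
|T_tf(x)|\le e^{Kt}p_{2t}(x,x)^{1/2}\|f\|_2 .
\end{equation}

By (a), $T_t$ is a Hilbert--Schmidt operator, and standard spectral theory (see \cite[Section 2]{DS}) gives the following. There are numbers $\lambda_1<\lambda_2<\cdots$ with no finite accumulation point, and an orthonormal basis $\{\phi^{(k)}_j:k\ge1,\ 1\le j\le n_k\}$ of $L^2$ consisting of continuous functions, such that $n_k<\infty$ and $T_t\phi_j^{(k)}=e^{-\lambda_kt}\phi^{(k)}_j$ everywhere. Moreover $n_1=1$, and $\phi_1:=\phi_1^{(1)}$ is strictly positive. If the spectrum is finite, the remaining $\lambda_k$ are read as $+\infty$. We assume that $X$ is supercritical:
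\[
\kappa:=-\lambda_1>0 .
\]

Put $H^{k,j}_t=e^{\lambda_kt}\langle\phi_j^{(k)},X_t\rangle$ and $W_t=H_t^{1,1}$. When $2\lambda_k<\lambda_1$, the martingale $H_t^{k,j}$ converges a.s.\ and in $L^2(\P_\nu)$ to a limit $H^{k,j}_\infty$ (Lemma \ref{lem:mart}). In particular $W_t\to W_\infty$ and $\P_\nu W_\infty=\langle\phi_1,\nu\rangle>0$. So the event $\cE=\{W_\infty=0\}$ has probability less than one. We denote by $W^*$ a random variable with the law of $W_\infty$ under $\P_\nu(\cdot\mid\cE^c)$.

\subsection{Main results}

For $f\in\cH$ let $a_j^k=\langle f,\phi_j^{(k)}\rangle$. Let $\gamma(f)$ be the least $k$ for which some $a_j^k$ is nonzero, with $\gamma(f)=\lambda_{\gamma(f)}=\infty$ if there is none. Set
\[
f_{(s)}=\sum_{2\lambda_k<\lambda_1}\sum_{j}a_j^k\phi_j^{(k)},\qquad
f_{(c)}=\sum_{2\lambda_k=\lambda_1}\sum_{j}a_j^k\phi_j^{(k)},\qquad
f_{(l)}=f-f_{(s)}-f_{(c)}.
\]
The five theorems below are Theorems 1.6, 1.8, 1.9, 1.10 and 1.12 of \cite{RSZ}, in the numbering of the arXiv version. In each of them $f\in\cH$ and $t\to\infty$. Convergence in distribution is under $\P_\nu(\cdot\mid\cE^c)$, and the normal variable $G$ is independent of $W^*$.

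\subsubsection{The large branching rate case: $\lambda_1>2\lambda_{\gamma(f)}$}

\begin{thrm}\label{T1}
If $\lambda_1>2\lambda_{\gamma(f)}$, then
$e^{\lambda_{\gamma(f)}t}\langle f,X_t\rangle\to\sum_j a_j^{\gamma(f)}H_\infty^{\gamma(f),j}$ in $L^2(\P_\nu)$.
\end{thrm}

\subsubsection{The small branching rate case: $\lambda_1<2\lambda_{\gamma(f)}$}

Let $\sigma_f^2=\langle f^2,\phi_1\rangle+\int_0^\infty e^{\lambda_1s}\langle A(T_sf)^2,\phi_1\rangle\,ds$.

\begin{thrm}\label{T2}
If $\lambda_1<2\lambda_{\gamma(f)}$, then $\sigma_f^2<\infty$ and
\[
\Big(W_t,\ \frac{\langle f,X_t\rangle}{\sqrt{\langle\phi_1,X_t\rangle}}\Big)\xrightarrow{d}(W^*,G),\qquad G\sim\cN(0,\sigma_f^2).
\]
\end{thrm}

\subsubsection{The critical branching rate case: $\lambda_1=2\lambda_{\gamma(f)}$}

Let $\rho_f^2=\langle Af_{(c)}^2,\phi_1\rangle$.

\begin{thrm}\label{T3}
If $\lambda_1=2\lambda_{\gamma(f)}$, then $\rho_f^2<\infty$ and
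\[
\Big(W_t,\ \frac{\langle f,X_t\rangle}{\sqrt{t\langle\phi_1,X_t\rangle}}\Big)\xrightarrow{d}(W^*,G),\qquad G\sim\cN(0,\rho_f^2).
\]
\end{thrm}

\subsubsection{Further results in the large branching rate case}

Let $F_s=\sum_{2\lambda_k<\lambda_1}e^{\lambda_ks}\sum_ja_j^k\phi_j^{(k)}$, and define
\begin{align}
Y_t(f)&=\langle f,X_t\rangle-\sum_{2\lambda_k<\lambda_1}e^{-\lambda_kt}\sum_ja_j^kH_\infty^{k,j},\label{Yf}\\
\beta_f^2&=\int_0^\infty e^{-\lambda_1s}\langle AF_s^2,\phi_1\rangle\,ds-\langle f_{(s)}^2,\phi_1\rangle .\notag
\end{align}

\begin{thrm}\label{T4}
If $\lambda_1>2\lambda_{\gamma(f)}$ and $f_{(c)}=0$, then $\sigma^2_{f_{(l)}}$ and $\beta_f^2$ are finite and
\[
\Big(W_t,\ \frac{Y_t(f)}{\sqrt{\langle\phi_1,X_t\rangle}}\Big)\xrightarrow{d}(W^*,G),\qquad G\sim\cN(0,\sigma_{f_{(l)}}^2+\beta_f^2).
\]
\end{thrm}

\begin{thrm}\label{T5}
If $\lambda_1>2\lambda_{\gamma(f)}$ and $f_{(c)}\ne0$, then
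\[
\Big(W_t,\ \frac{Y_t(f)}{\sqrt{t\langle\phi_1,X_t\rangle}}\Big)\xrightarrow{d}(W^*,G),\qquad G\sim\cN(0,\rho_{f_{(c)}}^2).
\]
\end{thrm}

\begin{remark}
For $f=\phi_j^{(k)}$ with $2\lambda_k<\lambda_1$, the variance in Theorem \ref{T4} is
$(\lambda_1-2\lambda_k)^{-1}\langle Af^2,\phi_1\rangle-\langle f^2,\phi_1\rangle$.
The second term is omitted in Remark 1.11 of the arXiv version of \cite{RSZ}. For the Yule process the formula gives $2-1=1$, which is the variance of $W_\infty$.
\end{remark}

\section{Preliminaries}

In this section $C$ denotes a constant that depends only on the model and on the parameter $\lambda$.

\subsection{Estimates on the semigroup $T_t$}

\begin{lemma}\label{lem:T}
Let $g\in L^2$ and let $\lambda\le\lambda_{\gamma(g)}$ be real; the choice $\lambda=-\kappa$ is always allowed. Then
\begin{align}
\|T_tg\|_2&\le e^{-\lambda t}\|g\|_2, && t\ge0,\label{T2norm}\\
|T_tg|&\le Ce^{-\lambda t}\|g\|_2\,b, && t\ge t_0,\label{Tpt}\\
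\|T_tg\|&\le Ce^{-\lambda t}\|g\|, && t\ge0 .\label{Tnorm}
\end{align}
In particular, every eigenfunction is bounded by a multiple of $b$ and belongs to $\cH$.
\end{lemma}

\begin{proof}
The eigenfunction expansion gives \eqref{T2norm}. By \eqref{basic}, $|T_tg|\le Cb\|T_{t-t_0/2}g\|_2$, which gives \eqref{Tpt}. Finally, \eqref{Tnorm} follows from \eqref{Tpt} when $t\ge t_0$ and from \eqref{basic} when $t<t_0$.
\end{proof}

\subsection{The characteristic function and the second moment}

Let $Y=(Y_t)_{t\ge0}$ be a family of real measurable functionals of the whole particle system. We do not require $Y_t$ to be $\cF_t$-measurable. For $u\in\cL_r$, let $Y_s^{u,r}$ be $Y_s$ evaluated on the subsystem that starts from $u$ at time $r$. Given $\cF_r$, these subsystems are independent with laws $\P_{z_u(r)}$. Put
\[
g(x)=\P_xY_0,\qquad m_t(x)=\P_xY_t^2 .
\]
We call $Y$ an \emph{additive family} if $m_0$ is finite everywhere, $g$ and $m_0$ belong to $L^2$, and
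\begin{equation}\label{add}
Y_{r+s}=\sum_{u\in\cL_r}Y_s^{u,r}\qquad\P_\nu\text{-a.s., for all }\nu\text{ and all }r,s\ge0 .
\end{equation}
Since $g^2\le m_0$, we then have $g\in\cH$. The basic example is $Y_t=\langle g,X_t\rangle$ with $g\in\cH$.

For complex $z$ with $|1-z|\le1$, Taylor's formula gives
\begin{equation}\label{taylor}
\beta(1-\varphi(\cdot,1-z))=(\alpha+\beta)z-B(z)z^2,\qquad
B(z):=\beta\int_0^1(1-y)\varphi''(\cdot,1-yz)\,dy .
\end{equation}
Here $B(z)$ is a function on $E$. It satisfies $|B(z)|\le A/2$, and $B(z)\to A/2$ pointwise as $z\to0$. When $v$ is a function, $B(v)$ means $x\mapsto B(v(x))(x)$.

\begin{lemma}\label{lem:eq}
Let $Y$ be an additive family, $\eps\in\mathbb R$, and $v_t(x)=\P_x(1-e^{i\eps Y_t})$. Then $\P_xY_t=T_tg(x)$, and
\begin{align}
v_t&=T_tv_0-\int_0^tT_{t-s}\big[B(v_s)v_s^2\big]\,ds,\label{veq}\\
m_t&=T_tm_0+\int_0^tT_{t-s}\big[A(T_sg)^2\big]\,ds<\infty.\label{meq}
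\end{align}
\end{lemma}

\begin{proof}
By \eqref{add}, $1-v_t(x)=\P_x\prod_{u\in\cL_t}(1-v_0(z_u(t)))$. Let $S_th(x)=\Pi_x[e^{-\int_0^t\beta(\xi_s)ds}h(\xi_t)]$. Conditioning on the first branching and using \eqref{taylor}, we see that $w=v$ solves
\[
w_t=S_tv_0+\int_0^tS_{t-s}\big[(\alpha+\beta)w_s-B(v_s)v_s^2\big]\,ds .
\]
This equation is linear in $w$. By Gronwall's inequality it has only one solution that is bounded on bounded time intervals. Duhamel's formula $T_t=S_t+\int_0^tS_{t-s}(\alpha+\beta)T_s\,ds$ and Fubini's theorem show that the right side of \eqref{veq} is such a solution. This proves \eqref{veq}.

By \eqref{add} and \eqref{basic},
\[
(\P_x|Y_s|)^2\le\big(T_s\sqrt{m_0}\big)^2(x)\le e^{Ks}T_sm_0(x)<\infty.
\]
Hence $\P_xY_s=T_sg(x)$, $|v_s/\eps|^2\le e^{Ks}T_sm_0$, and $v_s/\eps\to-iT_sg$ as $\eps\to0$. Also $2\eps^{-2}(1-\cos\eps y)$ lies in $[0,y^2]$ and tends to $y^2$, so $2\eps^{-2}\operatorname{Re}v_t\to m_t$ by Fatou's lemma. Multiply \eqref{veq} by $2\eps^{-2}$, take real parts and let $\eps\to0$. Dominated convergence applies because $T_{t-s}T_sm_0=T_tm_0<\infty$, and it gives \eqref{meq}.
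\end{proof}

Define the increasing function
\[
D_\lambda(t)=e^{\kappa t}\Big(1+\int_0^te^{-(\kappa+2\lambda)s}\,ds\Big).
\]

\begin{lemma}\label{lem:m}
Let $Y$ be an additive family, let $\lambda\le\lambda_{\gamma(g)}$ be real, and put $N=\|m_0\|_2+\|g\|^2$. Then
\[
\|m_t\|_2\le CND_\lambda(t)\quad(t\ge0),\qquad\quad m_t\le CND_\lambda(t)\,b\quad(t\ge t_0).
\]
\end{lemma}

\begin{proof}
By \eqref{meq} and \eqref{T2norm},
\[
\|m_t\|_2\le e^{\kappa t}\|m_0\|_2+K\int_0^te^{\kappa(t-s)}\|T_sg\|_4^2\,ds,
\]
and \eqref{Tnorm} gives the first bound. Now let $t'=t-t_0\ge0$. Since $(T_{t'}g)^2\le m_{t'}$, \eqref{basic} gives $(T_sg)^2\le e^{Kt_0}T_{s-t'}m_{t'}$ for $t'\le s\le t$. Therefore, by \eqref{meq} and \eqref{Tpt},
\[
m_t=T_{t_0}m_{t'}+\int_{t'}^tT_{t-s}\big[A(T_sg)^2\big]\,ds\le CT_{t_0}m_{t'}\le C\|m_{t'}\|_2\,b.\qedhere
\]
\end{proof}

If $2\lambda<\lambda_1$, then $D_\lambda(t)\le Ce^{-2\lambda t}$. Applying Lemma \ref{lem:m} to $\langle g,X_t\rangle$ and summing over the initial particles, we obtain
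\begin{equation}\label{L2}
\P_\nu\langle g,X_t\rangle^2\le C_\nu\|g\|^2e^{-2\lambda t}
\qquad\text{for }g\in\cH,\ \ \lambda\le\lambda_{\gamma(g)},\ \ 2\lambda<\lambda_1,\ \ t\ge t_0 ,
\end{equation}
where $C_\nu$ does not depend on $g$ or $t$.

\section{Proofs of the Main Results}

From now on, constants may also depend on $\nu$, on the additive family and on the Fourier variable $\theta$. They never depend on $s$, $t$ or $x$.

\subsection{The large branching rate case: $\lambda_1>2\lambda_{\gamma(f)}$}

\begin{lemma}\label{lem:mart}
If $2\lambda_k<\lambda_1$, then $H_t^{k,j}$ is a martingale which converges a.s.\ and in $L^2(\P_\nu)$.
\end{lemma}

\begin{proof}
The martingale property follows from $T_t\phi_j^{(k)}=e^{-\lambda_kt}\phi_j^{(k)}$ and the branching property. Boundedness in $L^2(\P_\nu)$ is \eqref{L2} with $\lambda=\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
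Let $g=f-\sum_ja_j^{\gamma(f)}\phi_j^{(\gamma(f))}$. Then $\lambda_{\gamma(g)}>\lambda_{\gamma(f)}$, so \eqref{L2} holds for some $\lambda>\lambda_{\gamma(f)}$. Hence $e^{\lambda_{\gamma(f)}t}\langle g,X_t\rangle\to0$ in $L^2(\P_\nu)$, and Lemma \ref{lem:mart} finishes the proof.
\end{proof}

\subsection{A central limit theorem for additive families}

\begin{prop}\label{prop:clt}
Let $Y$ be an additive family with $g_{(s)}=0$. Put
\begin{align*}
d_t&=1, & \sigma^2&=\langle m_0,\phi_1\rangle+\int_0^\infty e^{-\kappa s}\langle A(T_sg)^2,\phi_1\rangle\,ds && \text{if }g_{(c)}=0,\\
d_t&=t, & \sigma^2&=\langle Ag_{(c)}^2,\phi_1\rangle && \text{if }g_{(c)}\ne0 .
\end{align*}
Then $\sigma^2<\infty$ and, under $\P_\nu(\cdot\mid\cE^c)$,
\[
\Big(W_t,\ \frac{Y_t}{\sqrt{d_t\langle\phi_1,X_t\rangle}}\Big)\xrightarrow{d}(W^*,G),
\]
where $G\sim\cN(0,\sigma^2)$ is independent of $W^*$.
\end{prop}

\begin{proof}
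If $g_{(c)}\neq0$, let $\lambda=-\kappa/2$. Otherwise fix a real $\lambda$ with $-\kappa/2<\lambda\le\lambda_{\gamma(g)}$. By \eqref{Tnorm},
\begin{equation}\label{dom}
e^{-\kappa s}\langle(T_sg)^2,\phi_1\rangle\le e^{-\kappa s}\|T_sg\|_4^2\le Ce^{-(\kappa+2\lambda)s}.
\end{equation}
Together with $g_{(c)}\in\cH$, this shows that $\sigma^2<\infty$. Fix $\theta\ne0$, and for large $t$ put
\[
\eps=\theta\,(d_te^{\kappa t})^{-1/2},\qquad r=\kappa^{-1}\log t,\qquad\tau=t-r .
\]
Let $v_s$ be as in Lemma \ref{lem:eq} for this $\eps$. In both cases $\eps^2D_\lambda(s)\le Ce^{-\kappa(t-s)}$ for $s\le t$, so Lemma \ref{lem:m} gives
\begin{equation}\label{small}
\|\eps^2m_s\|_2\le Ce^{-\kappa(t-s)}\quad(0\le s\le t),\qquad
\eps^2m_s\le Ce^{-\kappa(t-s)}b\quad(t_0\le s\le t).
\end{equation}
Write $v_s=-i\eps T_sg+R_s$. From $|e^{iy}-1|\le|y|$, $|e^{iy}-1-iy|\le\min(y^2/2,\,2|y|^{3/2})$ and Jensen's inequality,
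\begin{equation}\label{R}
|v_s|^2\le\eps^2m_s,\qquad|R_s|\le\eps^2m_s/2,\qquad|R_s|\le2(\eps^2m_s)^{3/4}.
\end{equation}
In particular, by \eqref{Tpt} and \eqref{small},
\begin{equation}\label{vtau}
|v_\tau|\le C\big((td_t)^{-1/2}e^{-(\lambda+\kappa/2)\tau}+t^{-1}\big)b\le Cb/t .
\end{equation}

\medskip\noindent\emph{Step 1: $t\langle v_\tau,\phi_1\rangle\to\theta^2\sigma^2/2$.}
By \eqref{small} and \eqref{R}, $v_0$ and $|v_s|^2$, $s\le t$, are bounded in $L^2$. So we may integrate \eqref{veq} at time $\tau$ against $\phi_1$. Since $\langle T_sh,\phi_1\rangle=e^{\kappa s}\langle h,\phi_1\rangle$ and $t=e^{\kappa r}$, we get
\begin{equation}\label{key}
t\langle v_\tau,\phi_1\rangle=e^{\kappa t}\langle v_0,\phi_1\rangle-\int_0^\tau e^{\kappa(t-s)}\langle B(v_s)v_s^2,\phi_1\rangle\,ds .
\end{equation}
We have $\langle g,\phi_1\rangle=0$ because $g_{(s)}=0$, and $\eps^{-2}R_0\to m_0/2$ pointwise with $|\eps^{-2}R_0|\le m_0/2$. So the first term on the right of \eqref{key} equals $\theta^2d_t^{-1}\big(\frac12\langle m_0,\phi_1\rangle+o(1)\big)$.

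For the second term, \eqref{R}, H\"older's inequality and \eqref{small} give
\[
\langle|R_s|^2,\phi_1\rangle\le4\|\eps^2m_s\|_2^{3/2}\|\phi_1\|_4\le Ce^{-3\kappa(t-s)/2}.
\]
By this bound and \eqref{dom}, respectively,
\[
\int_0^\tau e^{\kappa(t-s)}\langle|R_s|^2,\phi_1\rangle\,ds\le Ct^{-1/2},\qquad
\int_0^\tau e^{\kappa(t-s)}\langle(\eps T_sg)^2,\phi_1\rangle\,ds\le C .
\]
As $B$ is bounded, the Cauchy--Schwarz inequality allows us to replace $v_s^2$ by $-(\eps T_sg)^2$ in \eqref{key}, at a cost $O(t^{-1/4})$. Thus
\begin{equation}\label{key2}
t\langle v_\tau,\phi_1\rangle=\frac{\theta^2}{d_t}\Big(\frac12\langle m_0,\phi_1\rangle+\int_0^\tau e^{-\kappa s}\langle B(v_s)(T_sg)^2,\phi_1\rangle\,ds\Big)+o(1).
\end{equation}

Suppose $g_{(c)}=0$. For fixed $s$, \eqref{R} gives $v_s\to0$ pointwise, so $B(v_s)\to A/2$. The claim follows from \eqref{dom} and dominated convergence.

Suppose $g_{(c)}\neq0$. Substituting $s=ty$ turns the right side of \eqref{key2} into
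\[
\theta^2\int_0^{\tau/t}\big\langle B(v_{ty})\big(e^{-\kappa ty/2}T_{ty}g\big)^2,\phi_1\big\rangle\,dy+o(1).
\]
Fix $y\in(0,1)$. Then $v_{ty}\to0$ pointwise by \eqref{R} and \eqref{small}. By \eqref{Tpt} applied to $g_{(l)}$, the function $e^{-\kappa ty/2}T_{ty}g$ tends to $g_{(c)}$ pointwise, and it is bounded by $Cb$ once $ty\ge t_0$. So the integrand tends to $\sigma^2/2$. It is uniformly bounded by \eqref{dom}, and $\tau/t\to1$, so the claim follows again.

\medskip\noindent\emph{Step 2: conditioning at time $r$.}
By \eqref{add},
\[
\Phi_t:=\P_\nu\big(e^{i\eps Y_t}\mid\cF_r\big)=\prod_{u\in\cL_r}\big(1-v_\tau(z_u(r))\big).
\]
If $|1-z|\le1$, then $\operatorname{Re}z\ge0$, so $|e^{-z}|\le1$ and $|e^{-z}-(1-z)|\le|z|^2/2$. Comparing the products factor by factor, and using \eqref{vtau} and \eqref{Tpt}, we find
\[
\P_\nu\big|\Phi_t-e^{-\langle v_\tau,X_r\rangle}\big|\le\P_\nu\langle|v_\tau|^2,X_r\rangle\le Ct^{-2}\langle T_r(b^2),\nu\rangle\le C/t .
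\]
Next, put $w=v_\tau-\langle v_\tau,\phi_1\rangle\phi_1$, so that
\[
\langle v_\tau,X_r\rangle=t\langle v_\tau,\phi_1\rangle W_r+\langle w,X_r\rangle .
\]
The real and imaginary parts of $w$ are orthogonal to $\phi_1$, and $\|w\|\le Ce^{\lambda_1r}$ by \eqref{vtau}. Choose $\lambda'\in(\lambda_1,\lambda_1/2)$ with $\lambda'\le\lambda_2$. Then \eqref{L2} gives $\P_\nu|\langle w,X_r\rangle|^2\le Ce^{-2(\lambda'-\lambda_1)r}\to0$. Combining these facts with Step 1 and $|\Phi_t|\le1$, we conclude that
\begin{equation}\label{Phi}
\Phi_t\to e^{-\theta^2\sigma^2W_\infty/2}\qquad\text{in }L^1(\P_\nu).
\end{equation}

\medskip\noindent\emph{Step 3: conditioning on $\cE^c$.}
Let $Z_t=(d_te^{\kappa t})^{-1/2}Y_t$ and $U=\mathbf 1_{\cE^c}e^{i\eta W_\infty}$, where $\eta\in\mathbb R$. Since $\P_\nu(U\mid\cF_r)\to U$ in $L^1(\P_\nu)$, \eqref{Phi} gives
\[
\P_\nu\big[Ue^{i\theta Z_t}\big]=\P_\nu\big[\P_\nu(U\mid\cF_r)\,\Phi_t\big]+o(1)\to\P_\nu\big[Ue^{-\theta^2\sigma^2W_\infty/2}\big].
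\]
This also holds trivially for $\theta=0$. Hence $(W_\infty,Z_t)\xrightarrow{d}(W^*,\sqrt{W^*}\,G)$ under $\P_\nu(\cdot\mid\cE^c)$. As $W_t\to W_\infty$ a.s., we may replace $W_\infty$ by $W_t$. Since $W^*>0$, the continuous mapping theorem gives $(W_t,Z_t/\sqrt{W_t})\xrightarrow{d}(W^*,G)$, which is the assertion.
\end{proof}

\subsection{Proofs of Theorems \ref{T2}--\ref{T5}}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Here $f_{(s)}=0$. Apply Proposition \ref{prop:clt} to $Y_t=\langle f,X_t\rangle$, for which $g=f$ and $m_0=f^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
We apply Proposition \ref{prop:clt} to the family $Y_t=Y_t(f)$ of \eqref{Yf}. Letting $s\to\infty$ in the finite sum $H^{k,j}_{r+s}=e^{\lambda_kr}\sum_{u\in\cL_r}(H_s^{k,j})^{u,r}$ gives
\[
e^{-\lambda_kr}H_\infty^{k,j}=\sum_{u\in\cL_r}(H_\infty^{k,j})^{u,r}.
\]
Therefore $Y$ satisfies \eqref{add}.

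Under $\P_x$ we have $Y_0=f(x)-H_\infty$, where $H_\infty=\sum_{2\lambda_k<\lambda_1}\sum_ja_j^kH_\infty^{k,j}$ is the $L^2(\P_x)$ limit of $\langle F_t,X_t\rangle$. Its mean is $f_{(s)}(x)$. With $h(x)=\P_xH_\infty^2<\infty$, it follows that
\[
g=f_{(c)}+f_{(l)},\qquad m_0=g^2+h-f_{(s)}^2 .
\]
Since $T_sF_t=F_{t-s}$, \eqref{meq} gives
\[
\P_x\langle F_t,X_t\rangle^2=T_t(F_t^2)(x)+\int_0^tT_s(AF_s^2)(x)\,ds .
\]
There is $\delta>0$ such that $e^{\kappa s}\|F_s^2\|_2\le Ce^{-\delta s}$ for all $s\ge0$. By \eqref{Tpt} the first term tends to $0$, so $h=\int_0^\infty T_s(AF_s^2)\,ds$, and $h\in L^2$ by \eqref{T2norm}. Thus $Y$ is an additive family with $g_{(s)}=0$ and $g_{(c)}=f_{(c)}$. Moreover $\beta_f^2=\langle h-f_{(s)}^2,\phi_1\rangle$ is finite.

If $f_{(c)}=0$, then $g=f_{(l)}$ and $\langle m_0,\phi_1\rangle=\langle f_{(l)}^2,\phi_1\rangle+\beta_f^2$. So the variance in Proposition \ref{prop:clt} is $\sigma_{f_{(l)}}^2+\beta_f^2$, which proves Theorem \ref{T4}. If $f_{(c)}\ne0$, the variance is $\rho_{f_{(c)}}^2$, which proves Theorem \ref{T5}.
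\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Adamczak and P. Mi{\l}o\'s: CLT for Ornstein--Uhlenbeck branching particle system. \emph{Electron. J. Probab.} \textbf{20} (2015), no.~42.

\bibitem{AH} S. Asmussen and H. Hering: \emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem{AK} S. Asmussen and N. Keiding: Martingale central limit theorems and asymptotic estimation theory for multitype branching processes. \emph{Adv. Appl. Probab.} \textbf{10} (1978), 109--129.

\bibitem{Ath} K. B. Athreya: Limit theorems for multitype continuous time Markov branching processes I, II. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{12} (1969), 320--332; \textbf{13} (1969), 204--214.

\bibitem{CZ} B. Cloez and N. Zalduendo: Central limit theorems for branching processes under mild assumptions on the mean semigroup. arXiv:2501.18430.

\bibitem{DS} E. B. Davies and B. Simon: Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.} \textbf{59} (1984), 335--395.

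\bibitem{DH} C. B. C. Dean and E. Horton: Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382.

\bibitem{INW} N. Ikeda, M. Nagasawa and S. Watanabe: Branching Markov processes I--III. \emph{J. Math. Kyoto Univ.} \textbf{8} (1968) and \textbf{9} (1969).

\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners: Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} \textbf{52} (2024), 1538--1606.

\bibitem{J} S. Janson: Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} \textbf{110} (2004), 177--245.

\bibitem{KS} H. Kesten and B. P. Stigum: Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} \textbf{37} (1966), 1463--1481.

\bibitem{MM} R. Marks and P. Mi{\l}o\'s: CLT for supercritical branching processes with heavy-tailed branching law. arXiv:1803.05491.

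\bibitem{RSSZ} Y.-X. Ren, R. Song, Z. Sun and J. Zhao: Stable central limit theorems for super Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} \textbf{24} (2019); arXiv:1903.03751.

\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang: Central limit theorems for supercritical branching Markov processes. \emph{J. Funct. Anal.} \textbf{266} (2014), 1716--1756; arXiv:1305.0610.

\bibitem{RSZ2} Y.-X. Ren, R. Song and R. Zhang: Central limit theorems for supercritical branching nonsymmetric Markov processes. \emph{Ann. Probab.} \textbf{45} (2017), 564--623.

\bibitem{Y} T. Yang: Fluctuations of the linear functionals for supercritical non-local branching superprocesses. arXiv:2503.17929.

\end{thebibliography}

\end{document}
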